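# The optimal bound for descending sums of squares from a totally real field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let K be a totally real number field of degree d. Hillar proved that a rational polynomial which is a sum of m squares over K is a sum of boundedly many squares over ℚ. Quarez and Scheiderer lowered his bound to m + 4(d−1)⌈m/4⌉. We determine the optimal bound for every K and every m ≥ 3. It is dm, dm+1 or dm+2, according to arithmetic conditions on K and m, and it is attained by a polynomial in two variables. For arbitrary commutative ℚ-algebras the same bound is optimal for every m ≥ 1. We also prove the converse of Hillar's theorem: descent fails for every number field that is not totally real.

## 1. Introduction

All algebras are commutative. The *length* of an element of a ring is the least number of squares whose sum is that element, and is ∞ if there is no such sum.

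### Previous results

Let K be totally real of degree d, and let f ∈ ℚ[x₁,…,xₙ] be a sum of m squares in K[x₁,…,xₙ]. Hillar [H] proved that f has length at most

$$4m\cdot 2^{g+1}\binom{g+1}{2}$$

over ℚ, where g is the degree of the Galois closure of K. He obtained the same bound for arbitrary ℚ-algebras and raised the question of how far it can be improved.

Quarez [Q] improved the bound for Galois K. Using the trace form, Scheiderer [S, Theorem 1.2 and Remarks 1.3] extended Quarez's result to all totally real K and all ℚ-algebras. The resulting bound, the best I know of in the literature, is

$$m+4(d-1)\lceil m/4\rceil=dm+(d-1)r,\qquad r\in\{0,1,2,3\},\quad r\equiv -m \pmod 4. \tag{1}$$

For polynomials with m = 2 and d odd, Laplagne [La, Theorem 4.1] showed that two squares suffice.

Scheiderer [S] gave the first rational polynomials that are sums of squares over ℝ but not over ℚ. Laplagne [La] gave one that is a sum of squares over ℚ(∛2). So descent was known to fail for certain real fields that are not totally real.

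### New results

Call K *symmetric* if it is isomorphic to a ℚ-subalgebra of M_d(ℚ) consisting of symmetric matrices. Equivalently, the minimal polynomial of a primitive element of K is the characteristic polynomial of a rational symmetric matrix. This is the classical condition studied by Bender [B].

Call K *exceptional* if d ≡ 2 (mod 4) and −1 is a square in K⊗ℚ₂.

For K = ℚ(√D) with D > 1 squarefree, K is symmetric if and only if D is a sum of two squares, and exceptional if and only if D ≡ 7 (mod 8).

Define N(K,m) by the following table.

| Case | N(K,m) |
|---|---|
| d odd, or m ≡ 0 (mod 4) | dm |
| d even, m ≡ 2 (mod 4), K not exceptional | dm |
| d even, m ≡ 2 (mod 4), K exceptional | dm+2 |
| d even, m odd, K symmetric | dm |
| d = 2, m ≡ 1 (mod 4), K exceptional | dm+2 |
| d even, m odd, all other cases | dm+1 |

**Theorem A.** *Let K be a totally real number field of degree d, and let m ≥ 1.*

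1. *If A is a ℚ-algebra and f ∈ A is a sum of m squares in A⊗K, then f is a sum of N(K,m) squares in A.*
2. *There are such A and f for which f has length exactly N(K,m).*
3. *If m ≥ 3, one can take A = ℚ[x,y] in part 2.*

Thus, for m ≥ 3 and any number n ≥ 2 of variables, N(K,m) is the best possible constant in Hillar's theorem. It is strictly smaller than (1) whenever d ≥ 3 and 4 ∤ m. When 4 | m the two bounds agree, and the new assertion is optimality. Two variables are necessary in general, since every sum of squares in ℚ[x] has length at most five [P]. Polynomial rings with m ≤ 2 behave differently and are discussed in Section 7.

The hypothesis on K is also optimal.

**Theorem B.** *Let K be any number field, of degree d. There is a rational polynomial F_K, which is a sum of squares over K, such that the following are equivalent for every formally real field L.*

1. *F_K is a sum of squares over L.*
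2. *K⊗L has a field factor L′ such that every ordering of L has [L′:L] extensions to L′.*
3. *Every rational polynomial that is a sum of squares over K is a sum of squares over L.*

*One can take F_K either of degree at most four in 2d variables, or in ℚ[x,y]. In particular, sums of squares of polynomials descend from K to ℚ if and only if K is totally real.*

The implication 2 ⇒ 3 is due to Scheiderer [S, Theorem 1.2]. The new part is the construction of F_K satisfying 1 ⇒ 2.

The upper bound in Theorem A refines the argument of Quarez and Scheiderer by optimizing over all scaled trace forms (Sections 2 and 3). The main work is the lower bound for polynomials (Sections 4 and 5).

## 2. Reduction to scaled trace forms

Write Iₙ = ⟨1,…,1⟩ for the sum of n squares, and mψ for the orthogonal sum of m copies of a quadratic form ψ.

For a positive definite rational form ψ, let len(ψ) be the least number of squares of rational linear forms with sum ψ. Such a representation with N squares is an isometric embedding of ψ in I_N. So len(ψ) is the least N such that ψ ⊥ ψ′ ≅ I_N for some ψ′.

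For a ∈ K let T_a be the rational quadratic form x ↦ Tr(ax²) on K. If a ≠ 0, it is nondegenerate, with determinant Nm(a)·disc(K) modulo squares. For K totally real, it is positive definite exactly when a is totally positive, written a ≫ 0. We regard mT_a as the form v ↦ Tr(a v·v) on the ℚ-vector space V = K^m. For K totally real, put

$$\nu(K,m)=\min\{\operatorname{len}(mT_a): a\gg0,\ \operatorname{Tr}a=1\}.$$

The following construction makes sense for any number field K. Choose a ℚ-basis 1, ω₁,…,ω_{d−1} of K, and define rational quadratic forms g_j on V by

$$v\cdot v=g_0(v)+\omega_1g_1(v)+\dots+\omega_{d-1}g_{d-1}(v). \tag{2}$$

Let ℚ[V] be the polynomial ring in dm coordinates on V, and define the graded algebra

$$A_m=\mathbb Q[V]/(g_1,\dots,g_{d-1}).$$

The trace pairing is nondegenerate. Hence the forms g₀ + Σ_{j≥1} r_j g_j with r_j ∈ ℚ are exactly the forms Tr(a v·v) with Tr a = 1. The same holds after any extension of scalars.

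**Proposition 2.1.** *Parts 1 and 2 of Theorem A hold with ν(K,m) in place of N(K,m).*

*Proof.* Choose a attaining the minimum ν = ν(K,m), and write mT_a = l₁² + … + l_ν². Suppose f = v·v with v ∈ (A⊗K)^m = A⊗V. Extending Tr and the l_j by A-linearity gives

$$f=\operatorname{Tr}(af)=\operatorname{Tr}(a\,v\cdot v)=\sum_j l_j(v)^2.$$

For part 2, take A = A_m and f = g₀. By (2), f is a sum of m squares in A⊗K. Suppose f is a sum of N squares in A. The elements being squared have zero constant term. Comparing terms of degree two shows that mT_a is a sum of N squares of linear forms for some a with Tr a = 1. This form is nondegenerate and positive semidefinite, so a ≫ 0. Hence N ≥ ν(K,m). ∎

## 3. Evaluation of ν(K,m)

**Proposition 3.1.** *For every totally real K and every m ≥ 1, we have ν(K,m) = N(K,m).*

### Standard facts

Let (·,·)_p be the Hilbert symbol at a place p of ℚ. The Hasse invariant is s_p(⟨a₁,…,aₙ⟩) = ∏_{i<j}(a_i,a_j)_p. We use Witt cancellation, the product formula, the three-square theorem, and the following facts from [Se, Chapters III and IV].

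* Nondegenerate rational forms are classified by dimension, determinant, signature and Hasse invariants.
* A positive definite rational form of dimension at least four represents 1.
* Let Δ ∈ ℚ^×. Let χ_p = ±1 be given at all places, almost all equal to 1, with product 1, and with χ_p = 1 whenever Δ is a square in ℚ_p. Then some t ∈ ℚ^× satisfies (t,Δ)_p = χ_p for all p [Se, III, Theorem 4].

For positive definite ψ put δ(ψ) = len(ψ) − dim ψ. Cancellation gives δ(ψ ⊥ I_k) = δ(ψ). We have ⟨c,c,c,c⟩ ≅ I₄ for rational c > 0, so 4ψ ≅ I_{4 dim ψ}. Thus δ(mψ) depends only on m modulo 4, and vanishes when 4 | m.

Call a form *admissible* if it is isometric to T_a with a ≫ 0 and Tr a = 1. Then

$$\nu(K,m)=dm+\min_{\tau\text{ admissible}}\delta(m\tau).$$

A positive definite T_a that represents 1 is admissible: if T_a(x) = 1, replace a by ax². In particular, every positive definite T_a is admissible when d ≥ 4.

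**Lemma 3.2.**

1. *K is symmetric if and only if I_d is admissible.*
2. *If m is odd, then ν(K,m) = dm if and only if K is symmetric.*
3. *Let τ be positive definite with determinant c. Then δ(2τ) = 0 if c is a sum of two rational squares, and δ(2τ) = 2 otherwise.*

*Proof.* (1) Multiplication by any element of K is self-adjoint for T_a. If T_a ≅ I_d, an orthonormal basis therefore represents K by symmetric matrices.

Conversely, suppose K acts on ℚ^d by symmetric matrices, and identify ℚ^d with K as a K-module. The standard inner product satisfies B(x,y) = B(xy,1). It therefore equals Tr(axy) for some a. So T_a ≅ I_d, and this form represents 1.

(2) For m ≡ 1 (mod 4), δ(mτ) = 0 means τ ≅ I_d. For m ≡ 3 (mod 4), it means 3τ ≅ I_{3d}. Since 4τ ≅ I_{4d}, this is again equivalent to τ ≅ I_d. Apply (1).

(3) The form 2τ has determinant 1 and Hasse invariants (c,c)_p = (c,−1)_p. So it is isometric to I_k ⊥ ⟨c,c⟩ for the appropriate k. Hence δ(2τ) = 0 exactly when c is a sum of two squares. Adding ⟨c,c⟩ shows that δ(2τ) ≤ 2. A one-dimensional complement would have determinant 1 and could be cancelled, so δ(2τ) ≠ 1. ∎

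### Odd degree

Bender [B, Theorem 1] proved that a monic rational polynomial having only real roots and a rational factor of odd degree is the characteristic polynomial of a rational symmetric matrix. So K is symmetric when d is odd. Then I_d is admissible and ν(K,m) = dm for all m.

### Degree two

Let K = ℚ(√D), with D > 1 squarefree, and let k ∈ {2,3,4} be the length of D in ℚ. We have k = 4 exactly when D ≡ 7 (mod 8). This says that −D is a square in ℚ₂, which is equivalent to K being exceptional.

If Tr a = 1 and t = Tr(a√D), then

$$T_a(x+y\sqrt D)=(x+ty)^2+(D-t^2)y^2.$$

The admissible forms are therefore τ = ⟨1,c⟩, with c = D − t² > 0 and t ∈ ℚ. The least length of such a number c is k−1. In particular, K is symmetric exactly when k = 2.

* For m ≡ 1 (mod 4), the minimum of δ(mτ) is k−2.
* For m ≡ 2 (mod 4), it is 0 if k ≤ 3 and 2 if k = 4, by Lemma 3.2(3).
* For m ≡ 3 (mod 4), it is at most 1, since 3τ ⊥ ⟨c⟩ ≅ I₇. It is 0 exactly when k = 2.

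These values agree with the table.

### Even degree d ≥ 4

Let θ be a primitive element of K with minimal polynomial G, and put a₀ = 1/G′(θ). Euler's identities give Tr(a₀θ^i) = 0 for 0 ≤ i ≤ d−2. Thus 1, θ,…,θ^{d/2−1} span a totally isotropic subspace for T_{a₀}, and T_{a₀} is hyperbolic. For β ∈ (K⊗ℚ₂)^× it follows that

$$\det T_{a_0\beta}=(-1)^{d/2}\operatorname{Nm}(\beta)\quad\text{modulo squares in }\mathbb Q_2. \tag{3}$$

**Lemma 3.3.** *Given β ∈ (K⊗ℚ₂)^×, there are a ≫ 0 in K and an odd prime p₀ such that:*

* *a/(a₀β) is a square in K⊗ℚ₂;*
* *for each odd prime p ≠ p₀, the form T_a has a diagonalization over ℚ_p with unit entries;*
* *det T_a has odd valuation at p₀.*

*Proof.* Let Σ be the set of primes dividing 2·disc(K). By weak approximation, choose a₁ ≫ 0 in the square class of a₀β at 2 and in the square class of a₀ at each odd p ∈ Σ. Write (a₁) = 𝔞𝔟, where 𝔞 is supported above Σ and 𝔟 is prime to Σ.

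Take a modulus consisting of all real places and high powers of all primes above Σ. By Chebotarev's theorem, the ray class of 𝔟 contains a prime 𝔭 of degree one lying over some p₀ ∉ Σ. Then 𝔭 = (γ)𝔟, where γ ≫ 0 is a local square at all primes above Σ. Put a = γa₁, so that (a) = 𝔞𝔭.

The first property is clear. At odd p ∈ Σ, the form T_a is hyperbolic. At p ∉ Σ∪{p₀}, it is unimodular on 𝒪_K⊗ℤ_p. Finally, Nm(a)·disc(K) has valuation one at p₀. ∎

**The case m ≡ 2 (mod 4).** By (3) and the projection formula for Hilbert symbols,

$$(\det T_{a_0\beta},-1)_2=(-1)^{d/2}\prod_{\mathfrak P\mid2}(\beta_{\mathfrak P},-1)_{\mathfrak P}. \tag{4}$$

If K is exceptional, this equals −1 for all β. Then no det T_a is a sum of two squares, and Lemma 3.2(3) gives ν(K,m) = dm+2.

If K is not exceptional, then either 4 | d, or −1 is a nonsquare in some dyadic completion of K. In both cases we can choose β making (4) equal to 1. Take a from Lemma 3.3. Then (det T_a,−1)_p = 1 at all places p ≠ p₀, and hence also at p₀ by the product formula. So det T_a is a sum of two squares and ν(K,m) = dm.

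**The case m odd.** By Lemma 3.2(2), it suffices to prove ν(K,m) ≤ dm+1.

If some β ∈ (K⊗ℚ₂)^× has nonsquare norm, choose such a β. Otherwise choose β = 1. In the latter case 8 | d. Indeed, the norm group of each dyadic completion K_𝔓 then lies in ℚ₂^{×2}, which has index 8. By local class field theory, the index of that norm group divides [K_𝔓:ℚ₂].

Take a from Lemma 3.3. Put c = det T_a > 0 and Δ = (−1)^{d/2}c, and define

$$\tau=\begin{cases}I_{d-3}\perp\langle c,c,c\rangle,& m\equiv1\pmod4,\\ I_{d-1}\perp\langle c\rangle,& m\equiv3\pmod4.\end{cases}$$

Then mτ ⊥ ⟨c⟩ ≅ I_{dm+1}. It remains to show that τ is admissible.

Put χ_p = s_p(T_a)s_p(τ). We claim that χ_p = 1 whenever Δ is a square in ℚ_p.

* At ∞ and at odd p ≠ p₀, both Hasse invariants are 1.
* At p₀, Δ is not a square.
* At 2, if Δ is a square, then (3) shows that we are in the case β = 1 and 8 | d. So T_a is hyperbolic over ℚ₂. Since ⟨−1,−1,−1,−1⟩ ≅ I₄ over ℚ₂, we have T_a ≅ I_d there. Then c is a square in ℚ₂, so τ ≅ I_d over ℚ₂ as well.

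Hence there is t ∈ ℚ^× with (t,Δ)_p = χ_p for all p. We may take t > 0. This is automatic if Δ < 0, and if Δ > 0 we can replace t by −Δt when necessary. Since d is even, T_{ta} has determinant c modulo squares, and

$$s_p(T_{ta})=s_p(T_a)\,(t,t)_p^{d(d-1)/2}(t,c)_p^{d-1}=s_p(T_a)(t,\Delta)_p=s_p(\tau).$$

So T_{ta} ≅ τ, and τ is admissible.

This proves Proposition 3.1, and with it parts 1 and 2 of Theorem A. ∎

## 4. The lower bound in a polynomial ring

**Proposition 4.1.** *Let K be totally real and m ≥ 3. There is a rational polynomial F that is a sum of m squares over K and has length at least ν(K,m) over ℚ.*

We start with a polynomial φ that is a sum of three squares of rational functions but is not a sum of squares of polynomials. We move its representation by a generic reflection defined over K. Such reflections also occur in Cassels' proof of his theorem on sums of squares in one variable [C]. The d real embeddings of K give d independent reflections. We shall show that every representation of the resulting polynomial F yields a representation of some mT_a with a ≫ 0 and Tr a = 1.

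### 4.1. Two lemmas

The existence of real polynomials as in the next lemma is due to Leep and Starr [LS]. We include a proof for a rational example derived from Motzkin's polynomial.

**Lemma 4.2.** *Put p = y₁² − 1. The polynomial*

$$\varphi=16y_1^4+(p^4-12y_1^2p^2)\,y_2^2+4y_1^2p^2y_2^4$$

*is a sum of three squares in ℚ(y₁,y₂), but is not a sum of squares in ℝ[y₁,y₂].*

*Proof.* Motzkin's polynomial 𝓜(x,y) = 1 + (x⁴−3x²)y² + x²y⁴ satisfies the known identity

$$(1+x^2)\mathcal M=(1-x^2y^2)^2+x^2(1-y^2)^2+x^2y^2(1-x^2)^2.$$

For x = p/(2y₁) we have 1+x² = ((y₁²+1)/(2y₁))² and φ = 16y₁⁴𝓜(x,y₂). This proves the first assertion.

Suppose φ is a sum of squares. By degree in y₂, it has the form Σ(A_j + B_j y₂ + C_j y₂²)² with A_j, B_j, C_j ∈ ℝ[y₁]. The equations ΣA_j² = 16y₁⁴ and ΣC_j² = 4y₁²p² force A_j ∈ ℝy₁² and C_j ∈ ℝy₁p. Hence, for some real constant c,

$$\sum B_j^2=p^4-12y_1^2p^2-c\,y_1^3p.$$

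If c ≠ 0, the right side changes sign at y₁ = 1. If c = 0, it is negative in a punctured neighbourhood of 1. Both are impossible. ∎

Let z₁,…,z_d be m-tuples of independent variables. Put

$$n_\sigma=z_\sigma\cdot z_\sigma,\qquad \Pi=\prod_{\sigma=1}^d n_\sigma,\qquad r_\sigma(x)=x-\frac{2\,x\cdot z_\sigma}{n_\sigma}z_\sigma.$$

**Lemma 4.3.** *Let m ≥ 3, and let P ∈ ℝ[z₁,…,z_d]^m be homogeneous of degree two in each z_σ. Suppose that*

$$n_\sigma\ \text{ divides }\ P_iz_{\sigma j}-P_jz_{\sigma i}\qquad\text{for all }\sigma,i,j. \tag{5}$$

*Then there are unique c₀,…,c_d ∈ ℝ^m such that P = Π·(c₀ + Σ_σ r_σ(c_σ)).*

*Proof.* Fix σ. Since m ≥ 3, the elements z_{σ1}, z_{σ2} form a regular sequence modulo n_σ. So (5) gives P₁ ≡ z_{σ1}U (mod n_σ) for some polynomial U. Applying (5) again and cancelling z_{σ1} gives P ≡ Uz_σ (mod n_σ). Taking multihomogeneous components, we obtain

$$P\equiv(A_\sigma\cdot z_\sigma)z_\sigma\pmod{n_\sigma}.$$

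Here A_σ is a polynomial vector that is independent of z_σ and homogeneous of degree two in each other z_τ.

Let τ ≠ σ. Give complex values to all the tuples except z_σ, with z_τ nonzero and isotropic. For any isotropic z_σ not proportional to z_τ, we have

$$(A_\sigma\cdot z_\sigma)z_\sigma=P=(A_\tau\cdot z_\tau)z_\tau,$$

so A_σ·z_σ = 0. These vectors z_σ span ℂ^m, because m ≥ 3. Thus A_σ vanishes on the hypersurface n_τ = 0, and is divisible by the irreducible polynomial n_τ.

By degrees, A_σ = (Π/n_σ)a_σ with a_σ ∈ ℝ^m. The vector

$$P-\sum_\sigma(\Pi/n_\sigma)(a_\sigma\cdot z_\sigma)z_\sigma$$

is divisible by every n_σ, so it is Π times a constant vector. Since (a·z_σ)z_σ/n_σ = (a − r_σ(a))/2, existence follows.

If c₀ + Σ r_σ(c_σ) = 0, then r_σ(c_σ) is independent of z_σ. A nonzero vector is negated by one reflection and fixed by another. So every c_σ with σ ≥ 1 is zero, and then c₀ = 0. This proves uniqueness. ∎

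### 4.2. Construction of F

Let S = ℚ[y₁,y₂]. By Lemma 4.2, padding with zeros if m > 3, there are w ∈ S^m and nonzero b ∈ S with

$$w\cdot w=b^2\varphi,\qquad \gcd(b,w_1,\dots,w_m)=1.$$

This gcd is still 1 in S_ℝ = ℝ[y₁,y₂].

Write (m+2)-tuples as u = (x,β,γ), where x has m entries. Define

$$q(u)=x\cdot x-\beta\gamma,\qquad M=\{u\in S^{m+2}:2w\cdot x=b(\varphi\beta+\gamma)\}.$$

For a flat S-algebra B, the module M_B = M⊗_S B is the solution set of the same equation in B^{m+2}. The module M contains

$$\xi=(w,b,b\varphi),\qquad u_0=(0,1,-\varphi).$$

We have q(ξ) = 0 and q(u₀) = φ. Moreover, q(u+tξ) = q(u) for u ∈ M_B and t ∈ B.

Let R be the polynomial ring over S in dm new variables, the coordinates of V = K^m. Put R_K = R⊗K, and let e ∈ R⊗V = R_K^m be the generic vector. Define linear maps

$$\pi(u)=x-\beta e,\qquad \eta(u)=\beta\,e\cdot e-2x\cdot e+\gamma.$$

Expanding gives

$$q(u)=\pi(u)\cdot\pi(u)-\beta\,\eta(u). \tag{6}$$

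Put h = η(ξ) = b e·e − 2w·e + bφ, a nonzero element of R_K. For u ∈ M_R put

$$v(u)=\pi\Big(u-\frac{\eta(u)}h\,\xi\Big)\in R_K[1/h]^m.$$

The argument of π lies in the kernel of η. So (6) gives

$$q(u)=v(u)\cdot v(u). \tag{7}$$

Now let

$$E=\{u\in M_R:\ h\text{ divides }\eta(u)\text{ in }R_K\}.$$

This is a finitely generated R-module, because R is Noetherian. It contains ξ. It also contains H·M_R, where H = Nm(h) ∈ R. Choose generators u₁,…,u_k of E and new variables t₁,…,t_k, and set

$$F=q(t_1u_1+\dots+t_ku_k)\in R[t_1,\dots,t_k].$$

This polynomial has rational coefficients. Each v(u_i) lies in R_K^m. So (7), applied to Σt_i u_i, shows that **F is a sum of m squares of polynomials over K.**

### 4.3. Bounded functionals on E

Index the real embeddings of K by σ = 1,…,d, and write e_σ, h_σ, η_σ, v_σ for the corresponding conjugates. Since K is totally real, the entries of e₁,…,e_d form a real coordinate system on V⊗ℝ. Thus

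$$R_{\mathbb R}=R\otimes\mathbb R=S_{\mathbb R}[e_1,\dots,e_d],\qquad H=\prod_\sigma h_\sigma.$$

The module E is the kernel of a map M_R → R_K/hR_K. Tensoring with ℝ therefore gives

$$E_{\mathbb R}=E\otimes\mathbb R=\{u\in M_{R_{\mathbb R}}:h_\sigma\mid\eta_\sigma(u)\text{ for all }\sigma\}.$$

**Lemma 4.4.** *Let λ: E_ℝ → R_ℝ be R_ℝ-linear. Suppose that, for every u ∈ E_ℝ, the inequality λ(u)² ≤ q(u) holds at all real points. Then there are a polynomial p ∈ S_ℝ and constant vectors c₁,…,c_d ∈ ℝ^m such that*

$$\lambda(Hu_0)=H\Big(p+\sum_\sigma c_\sigma\cdot v_\sigma(u_0)\Big).$$

*Proof.* **Step 1: invert b.** Let R′ = R_ℝ[1/b] and z_σ = e_σ − w/b. Then R′ = S_ℝ[1/b][z₁,…,z_d]. We use the notation n_σ, Π, r_σ of Lemma 4.3.

For x ∈ R′^m put [x] = (x, 0, 2w·x/b). Every element of M_{R′} is uniquely of the form [x] + tξ. Direct calculation gives

$$h_\sigma=bn_\sigma,\qquad \eta_\sigma([x])=-2x\cdot z_\sigma,$$

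$$q([x]+t\xi)=x\cdot x,\qquad v_\sigma([x]+t\xi)=r_\sigma(x). \tag{8}$$

In particular, [x] + tξ belongs to E′ = E_ℝ[1/b] exactly when n_σ divides x·z_σ for every σ.

Extend λ to a map E′ → R′. Since q(ξ) = 0, we have λ(ξ) = 0. Define P ∈ R′^m by λ([Πx]) = P·x for all x ∈ R′^m. Then

$$\lambda([x]+t\xi)=\frac{P\cdot x}{\Pi}\qquad\text{on }E'. \tag{9}$$

The hypothesis gives (P·x)² ≤ Π² x·x for constant vectors x. So |P| ≤ Π at all real points where b ≠ 0. A polynomial in z_σ bounded in absolute value by a constant times |z_σ|² is a quadratic form. Hence P is homogeneous of degree two in each z_σ.

Let ε₁,…,ε_m be the standard basis vectors, and take

$$x=(\Pi/n_\sigma)(z_{\sigma j}\varepsilon_i-z_{\sigma i}\varepsilon_j).$$

Then [x] ∈ E′, so (9) shows that P satisfies (5) in R′.

Apply Lemma 4.3 at each y ∈ ℝ² with b(y) ≠ 0. By uniqueness, the entries of the resulting vectors c₀,…,c_d are fixed linear combinations of the coefficients of P, viewed as a polynomial in the z's. Therefore c₀,…,c_d ∈ S_ℝ[1/b]^m. These vectors are bounded on {b ≠ 0}, because |P| ≤ Π and all norms on a finite-dimensional space of polynomials are equivalent.

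Define μ on M_{R′} by μ([x]+tξ) = c₀·x. It maps M into S_ℝ[1/b]. Reflections are self-adjoint, so (8) and (9) give

$$\lambda(Hu)=H\mu(u)+\sum_\sigma c_\sigma\cdot Hv_\sigma(u)\qquad(u\in M). \tag{10}$$

The left side is a polynomial, and each Hv_σ(u) is a polynomial vector.

**Step 2: there are no poles along b = 0.** Let ϖ be an irreducible factor of b in S_ℝ, and let κ be the fraction field of S_ℝ/(ϖ). Consider the entries of c₁,…,c_d together with μ(u₀). Suppose their largest pole order along ϖ is j ≥ 1.

Multiply (10), with u = u₀, by ϖ^j and reduce modulo ϖ. Let C_σ ∈ κ^m and C₀ ∈ κ be the residues of ϖ^j c_σ and ϖ^j μ(u₀). They are not all zero.

The gcd condition says that the residue w̄ of w is nonzero. So each h_σ reduces to the nonzero linear form −2w̄·e_σ. Dividing by the residue of H, we obtain

$$C_0+\sum_\sigma\Big(-C_\sigma\cdot e_\sigma+(C_\sigma\cdot\bar w)\,\frac{e_\sigma\cdot e_\sigma-\bar\varphi}{2\,\bar w\cdot e_\sigma}\Big)=0\quad\text{in }\kappa(e_1,\dots,e_d).$$

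The summands involve disjoint sets of variables, so each lies in κ. Since m ≥ 3, the polynomial e_σ·e_σ − φ̄ has no linear factor. It follows that C_σ·w̄ = 0. Then C_σ·e_σ is constant, so C_σ = 0. Finally C₀ = 0, a contradiction.

Thus p = μ(u₀) and the entries of c₁,…,c_d are polynomials. The latter are bounded on a dense subset of ℝ², so they are constant. Equation (10) now gives the lemma. ∎

### 4.4. Proof of Proposition 4.1

Suppose F = G₁² + … + G_N² with G_j ∈ R[t₁,…,t_k]. Since F is homogeneous of degree two in t, each G_j is a linear form in t. Define

$$\lambda_j\Big(\sum_i\alpha_iu_i\Big)=G_j(\alpha_1,\dots,\alpha_k)\qquad(\alpha_i\in R_{\mathbb R}).$$

This is well defined: if Σα_i u_i = 0, then ΣG_j(α)² = 0, so each G_j(α) is zero. We obtain R_ℝ-linear maps λ_j: E_ℝ → R_ℝ with

$$\lambda_j(E)\subset R,\qquad q(u)=\sum_j\lambda_j(u)^2.$$

By Lemma 4.4, there are p_j ∈ S_ℝ and ℚ-linear maps l_j: V → ℝ, extended by scalars, such that

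$$\lambda_j(Hu_0)=Hp_j+l_j(Hv(u_0)). \tag{11}$$

We may assume that p_j and l_j are rational. Indeed, λ_j(Hu₀) and H belong to R, and Hv(u₀) belongs to R⊗V. So applying a ℚ-linear retraction ℝ → ℚ to the coefficients of (11) gives an identity of the same form with p_j ∈ S and l_j: V → ℚ.

Since q(Hu₀) = H²φ, it follows that

$$\varphi=\sum_{j=1}^N\big(p_j+l_j(v(u_0))\big)^2. \tag{12}$$

Fix y ∈ ℝ² with b(y)φ(y) ≠ 0. We have u₀ = [−w/b] + ξ/b, so v_σ(u₀) = r_σ(−w/b) by (8). Let the z_σ range independently over nonzero real vectors. Then the v_σ(u₀) range independently over the whole sphere of radius √φ(y) in ℝ^m.

Let Q = Σl_j², a rational quadratic form on V. Identify V⊗ℝ with (ℝ^m)^d. Averaging (12) at the points v and −v gives

$$\varphi(y)=\sum_jp_j(y)^2+Q(v)\qquad\text{whenever }|v_1|^2=\dots=|v_d|^2=\varphi(y). \tag{13}$$

So Q is constant on a product of spheres. Changing the signs of individual v_σ shows that Q has no terms mixing different v_σ. Each remaining block is constant on a sphere. Hence

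$$Q(v)=\sum_\sigma a_\sigma|v_\sigma|^2\qquad\text{for some real }a_\sigma\ge0.$$

Now (13) yields the polynomial identity

$$\Big(1-\sum_\sigma a_\sigma\Big)\varphi=\sum_jp_j^2.$$

Since φ is nonnegative and nonzero, Σa_σ ≤ 1. Since φ is not a sum of squares, Σa_σ = 1.

The bilinear form of Q is rational on V. In particular, x ↦ Σa_σσ(x) maps K to ℚ, and so equals x ↦ Tr(ax) for some a ∈ K. Linear independence of the embeddings gives a_σ = σ(a). Thus Tr a = 1, a ≫ 0 and Q = mT_a. Since Q is a sum of N squares of rational linear forms, N ≥ ν(K,m). ∎

## 5. Reduction to two variables

Choi, Dai, Lam and Reznick [CDLR] showed that finite lengths in ℝ[x,y] are unbounded. We need a more precise statement, which preserves the length of a given polynomial.

**Lemma 5.1.** *For each F ∈ ℚ[x₁,…,xₙ] there is a ℚ-algebra homomorphism Φ: ℚ[x₁,…,xₙ] → ℚ[x,y] such that F and Φ(F) have the same length over every formally real field L.*

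*Proof.* We may assume F ≠ 0 and n ≥ 2. Choose k > max(1, deg F). Introduce a variable x₀ and put

$$H_i=\prod_{j=1}^k(x_i-jx_0),\qquad G_i=H_i-x_{i-1}\qquad(2\le i\le n).$$

Let J = (G₂,…,Gₙ). The relations G_i = 0 successively eliminate x_{n−1},…,x₁. So ℚ[x₀,…,xₙ]/J ≅ ℚ[x₀,xₙ]. Let Φ be the induced homomorphism. It cannot increase length.

Work over L, and use the graded lexicographic order with xₙ > … > x₀. The leading monomials x_i^k of the G_i are pairwise coprime, so the G_i form a Gröbner basis. The division algorithm gives two facts.

* Every class modulo J has a *reduced* representative, meaning one of degree less than k in each of x₂,…,xₙ.
* The top homogeneous part of a nonzero element of J lies in (H₂,…,Hₙ). In particular, such an element has degree at least k.

Suppose F ≡ f₁² + … + f_N² (mod J), with the f_j reduced. Let s be their largest degree, and let f_j* be the homogeneous part of f_j of degree s.

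Assume 2s > deg F. Since L is formally real, Σ(f_j*)² is nonzero. It is the top part of Σf_j² − F ∈ J. So it vanishes at all points of L^{n+1} satisfying

$$x_i\in\{x_0,2x_0,\dots,kx_0\}\qquad(2\le i\le n).$$

Each f_j* then vanishes at these points. For fixed x₀ ≠ 0 and fixed x₁, they form a grid with k values in each remaining coordinate. Since f_j* is reduced and L is infinite, every f_j* is zero. This is a contradiction.

So 2s ≤ deg F < k. The element Σf_j² − F of J must therefore be zero. Setting x₀ = 0 expresses F as a sum of N squares in L[x₁,…,xₙ]. ∎

**Proof of Theorem A, part 3.** Apply Lemma 5.1 to the polynomial F of Proposition 4.1. Then Φ(F) is a sum of m squares in K[x,y]. Its length in ℚ[x,y] is at least ν(K,m) = N(K,m), and part 1 gives equality. ∎

## 6. Proof of Theorem B

Let K be any number field. Use (2) with m = 2. Choose a rational C so large that each C − ω_j²/4 is nonzero and positive at every real embedding of K. By Artin's theorem, these elements are sums of squares in K. Define

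$$F_K=g_0+(d-1)+C\sum_{j=1}^{d-1}g_j^2.$$

This rational polynomial has degree at most four in 2d variables. It is a sum of squares over K, because

$$F_K=v\cdot v+\sum_{j=1}^{d-1}\Big(1-\frac{\omega_jg_j}2\Big)^2+\sum_{j=1}^{d-1}\Big(C-\frac{\omega_j^2}4\Big)g_j^2.$$

By Lemma 5.1, the two-variable version of the theorem follows from the assertion for this polynomial.

**3 ⇒ 1** is immediate.

**2 ⇒ 3** is Scheiderer's trace argument. A sum of squares over K is one over L′. The trace form of L′/L is positive definite at every ordering of L, so its diagonal entries in an orthogonal basis are sums of squares in L. Apply Tr_{L′/L} and divide by [L′:L].

**1 ⇒ 2.** We first show that A = A₂⊗L is a domain in which a sum of squares vanishes only if every term vanishes.

Let Ω be an algebraic closure of L. Over Ω, the forms g₁,…,g_{d−1} span the same space as the differences v_σ·v_σ − v_τ·v_τ. Factoring each sum of two squares gives

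$$A\otimes_L\Omega\cong\Omega[t,Z_1,Z_1',\dots,Z_d,Z_d']/(Z_\sigma Z_\sigma'-t:\ 1\le\sigma\le d).$$

The ring Ω[Z,Z′] is free over Ω[ZZ′]. So the displayed ring is a tensor product of free Ω[t]-modules, and it embeds in its localization at t. That localization is the Laurent polynomial ring in t, Z₁,…,Z_d. Hence A is a domain.

The point v = (1,0) is a rational zero of g₁,…,g_{d−1}. Their differentials there are independent, since they are the coordinates of the surjection V → K/ℚ sending a vector to twice its first entry. Thus this is a smooth rational point. The domain A embeds in its completed local ring there, which is a power series ring over L. This proves the assertion about sums of squares in A.

Now suppose F_K is a sum of squares over L. Then g₀ + (d−1) is a sum of squares in the graded ring A. The squares of the highest homogeneous parts cannot cancel, so all the elements being squared have degree at most one. Compare terms of degree two. As in Section 2, we find a ∈ K⊗L with Tr a = 1 such that Tr(a v·v) is a sum of squares of linear forms over L.

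Choose a field factor L′ of K⊗L in which a has a nonzero component a′. Fix an ordering of L, with real closure L̃. The form Tr_{L′/L}(a′x²) is positive semidefinite on L′⊗_L L̃. This algebra cannot have a factor L̃(√−1), because on such a factor the equation a′x² = −1 is solvable. So L′⊗_L L̃ is a product of [L′:L] copies of L̃. Equivalently, the ordering has [L′:L] extensions to L′. ∎

## 7. Polynomials with m ≤ 2

The hypothesis m ≥ 3 in part 3 of Theorem A cannot be dropped.

**One square.** Suppose 0 ≠ f = p² with f rational and p ∈ K[x₁,…,xₙ]. Write p = αg, where g has leading coefficient 1 in some monomial order. Then α² and g² are rational. Each conjugate of g is ±g and has leading coefficient 1, so g is rational. The optimal polynomial bound for m = 1 is therefore the largest length in ℚ of an element of ℚ ∩ K^{×2}. This is at most four.

**Two squares, d odd.** The optimal polynomial bound is two, by Laplagne [La, Theorem 4.1]. By Theorem A, it jumps to 3d when m = 3.

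**Two squares, d = 2.** Here N(K,2) is attained. For K = ℚ(√D), the polynomial (x₁²+x₂²)(y₁²+Dy₂²) is a sum of two squares over K. Any rational representation uses linear forms in the products X_{ij} = x_i y_j. The only quadratic relation among these, up to scalars, is X₁₁X₂₂ = X₁₂X₂₁. So a representation with N squares expresses

$$X_{11}^2+X_{21}^2+DX_{12}^2+DX_{22}^2+2t(X_{11}X_{22}-X_{12}X_{21})$$

as a sum of N squares of linear forms, for some t ∈ ℚ. This form is isometric to 2⟨1, D−t²⟩, so N ≥ ν(K,2). Lemma 5.1 gives an example in two variables.

For polynomial rings in at least two variables, the only case in which the optimal constant is not determined here is m = 2 with d ≥ 4 even. In that case Theorem A gives the upper bound 2d, or 2d+2 if K is exceptional.

## References

[B] E. A. Bender, *Characteristic polynomials of symmetric matrices*, Pacific J. Math. 25 (1968), 433–441.

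[C] J. W. S. Cassels, *On the representation of rational functions as sums of squares*, Acta Arith. 9 (1964), 79–82.

[CDLR] M. D. Choi, Z. D. Dai, T. Y. Lam and B. Reznick, *The Pythagoras number of some affine algebras and local algebras*, J. Reine Angew. Math. 336 (1982), 45–82.

[H] C. J. Hillar, *Sums of squares over totally real fields are rational sums of squares*, Proc. Amer. Math. Soc. 137 (2009), 921–930; arXiv:0704.2824.

[La] S. Laplagne, *Facial reduction for exact polynomial sum of squares decompositions*, arXiv:1810.04215.

[LS] D. B. Leep and C. L. Starr, *Polynomials in ℝ[x,y] that are sums of squares in ℝ(x,y)*, Proc. Amer. Math. Soc. 129 (2001), 3133–3141.

[P] Y. Pourchet, *Sur la représentation en somme de carrés des polynômes à une indéterminée sur un corps de nombres algébriques*, Acta Arith. 19 (1971), 89–104.

[Q] R. Quarez, *Tight bounds for rational sums of squares over totally real fields*, Rend. Circ. Mat. Palermo 59 (2010), 377–388; see also the earlier preprint arXiv:0907.2336.

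[S] C. Scheiderer, *Sums of squares of polynomials with rational coefficients*, J. Eur. Math. Soc. 18 (2016), 1495–1513. Statement numbers refer to arXiv:1209.2976.

[Se] J.-P. Serre, *A Course in Arithmetic*, Graduate Texts in Mathematics 7, Springer, 1973.
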